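\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\TMF}{\mathsf{TMF}}
\newcommand{\tmf}{\mathsf{tmf}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\bar{\kappa}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{coralph}[theoremalph]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{On detecting periodic families of height two by duality}
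\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrick and Davies found $125$ nonzero $v_2^{32}$-periodic families in the $2$-primary stable stems which vanish in $\TMF$. We give a shorter proof of their theorem. The families lie in the fibre $C$ of the $E(1)$-localisation of the sphere, and we show that the $\TMF$-Hurewicz map of $C$ detects them. Self-duality of $\TMF$ reduces this to a table of nonzero products in $\pi_\ast\TMF$. No level structures or operations on $\TMF$ are needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Chromatic homotopy theory sorts the stable stems $\pi_\ast\Sph$ into periodic families, and the basic problem is to show that a given family is nonzero. At height one this was solved by Adams \cite{Ada}. At height two and the prime $2$, Behrens--Mahowald--Quigley \cite{BMQ} constructed the $192$-periodic families seen by the spectrum $\TMF$ of topological modular forms. Many products of their classes vanish in $\pi_\ast\TMF$. Carrick--Davies \cite{CD} proved that a large number of these products are nevertheless nonzero in $\pi_\ast\Sph$. They did so by showing that certain differentials in the Adams--Novikov spectral sequence (ANSS) for $\TMF$ do not lift to the sphere, mostly with the help of an Atkin--Lehner involution on $\TMF_0(3)$.

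\subsection{Main result}
We reprove their theorem by a different method.

\begin{theoremalph}[{\cite[Th.A]{CD}}]\label{main}
Table~\ref{tab:main} describes $125$ $v_2^{32}$-periodic families in the $2$-primary stable stems. Those in a row labelled $n$ lie in degrees $n+192k$, $k\geq0$.
\begin{enumerate}
\item Every member of every family is nonzero, and the cyclic group it generates maps onto the group in the Group-column.
\item Every member has trivial image in $\pi_\ast\TMF$.
\item The generators in a row have the same image in the ANSS for $\TMF$ up to higher filtration. This image is named by the first generator in the row, and its order is given by the Group-column.
\end{enumerate}
\end{theoremalph}

The meaning of the Group-column should be made explicit. It is the exact order of the detecting class, and hence a lower bound for the order in $\pi_\ast\Sph$. This is also what the proof in \cite{CD} gives. The matching upper bound in $\pi_\ast\Sph$ holds for most of the families (Remark~\ref{rmk:orders}), but neither proof supplies it for all of them, and we do not claim it.

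\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{|c|c|c|>{\raggedright\arraybackslash}p{7.9cm}|c|}
\hline
$n$ & Group & $z_n$ & Generators & \# \\ \hline
$23a$ & $\Z/8$ & $\nu_6$ & $\nu[\kb]$ (20) & 1\\
$23b$ & $\Z/2$ & $\nu_6$ & $\eta[\eps][\kappa]$, $\nu[\nu^2][\kappa]$ (9) & 4\\
$26$ & $\Z/2$ & $D_6$ & $[\nu^2][\kb]$ (6) & 2\\ \hline
$47a$ & $\Z/4$ & $\nu_5$ & $x_{47}$ & 1\\
$47b$ & $\Z/2$ & $\nu_5$ & $\eta[\kappa][\eps_1]$, $[\eps][\eta_1\kappa]$ (33); $\eta^2[\eta_1\kb]$ (46) & 5\\
$48$ & $\Z/2$ & $\eta_1\eta_4$ & $\nu[\eta_1\kb]$, $[\eps][\kb]^2$, $[\kappa]^2[\kb]$ (53); $\eta x_{47}$ & 5\\ \hline
$71a$ & $\Z/8$ & $\nu_4$ & $x_{71}$ & 1\\
$71b$ & $\Z/2$ & $\nu_4$ & $[\eps_1][\eta_1\kappa]$, $[\nu^2][\nu_2\kappa]$, $\nu[\kappa][\nu\nu_2]$ (57); $\eta[\eta_1^2\kb]$ (70) & 7\\
$72$ & $\Z/2$ & $\eta\eta_4$ & $\eta x_{71}$; $[\kb]^2[\eps_1]$ (53) & 3\\
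$73$ & $\Z/2$ & $\eta_4$ & $\eta^2x_{71}$; $\eta[\kb]^2[\eps_1]$, $\nu[\eta_1^2\kb]$, $[\eps][\kb][\eta_1\kb]$, $[\kappa][\kb][\eta_1\kappa]$ (53) & 10\\
$74a$ & $\Z/4$ & $D_4$ & $\nu x_{71}$; $[\kb][\nu\nu_2]$ (54) & 3\\
$74b$ & $\Z/2$ & $D_4$ & $[\kappa][\kb]^3$ (54) & 2\\ \hline
$95$ & $\Z/2$ & $\eta_1^3$ & $x_{95}$ & 1\\ \hline
$119a$ & $\Z/4$ & $\nu_2$ & $\nu[D_4\kb]$ (54) & 1\\
$119b$ & $\Z/2$ & $\nu_2$ & $\eta[\eps][\kappa_4]$, $\nu[\nu^2][\kappa_4]$ (9); $\eta^2[\eta_4\kb]$ (53); $\nu[\kappa][\nu\nu_4]$ (57); $\eta[\kappa][\eps_4]$ (66); $[\nu\nu_2][\nu_2\kappa]$ (68) & 11\\
$120$ & $\Z/2$ & $\eta_1^2$ & $\nu[\eta_4\kb]$ (53); $[\kb]^6$ (70) & 2\\
$122$ & $\Z/2$ & $D_2$ & $[\kb][\nu\nu_4]$ (68) & 2\\ \hline
$143$ & $\Z/2$ & $\nu_1$ & $[\eps][\eta_1\kappa_4]$, $\eta[\eps_1][\kappa_4]$ (33); $\eta[\kappa][\eps_5]$, $[\eta_1\kappa][\eps_4]$ (41) & 8\\
$144$ & $\Z/2$ & $\eta\eta_1$ & $[\kappa][\kb][\kappa_4]$ (35); $[\kb]^2[\eps_4]$ (41) & 5\\
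$145$ & $\Z/2$ & $\eta_1$ & $\nu[\kappa][\eps_5]$ (28); $\eta[\kappa][\kb][\kappa_4]$, $\nu[\eps_1][\kappa_4]$ (35); $\eta[\kb]^2[\eps_4]$ (41); $[\eps][\kb][\eta_4\kb]$ (53); $[\kb]^5[\eta_1\kb]$ (70) & 13\\ \hline
$167$ & $\Z/2$ & $\nu$ & $[\eta_1\kappa][\eps_5]$ (28); $\nu[\kappa][\nu\nu_6]$, $[\nu^2][\nu_6\kappa]$, $\nu[\nu\nu_2][\kappa_4]$ (9); $[\eps_1][\eta_1\kappa_4]$ (35); $[\nu_2\kappa][\nu\nu_4]$ (57) & 12\\
$168$ & $\Z/2$ & $\eta^2$ & $[\kb]^2[\eps_5]$ (41) & 2\\
$169$ & $\Z/2$ & $\eta$ & $[\kappa][\kb][\eta_1\kappa_4]$, $[\kb][\eta_1\kappa][\kappa_4]$ (35); $\eta[\kb]^2[\eps_5]$, $[\kb][\eta_1\kb][\eps_4]$ (41); $[\kb][\eps_1][\eta_4\kb]$ (53) & 14\\
$170a$ & $\Z/8$ & $1$ & $[\kb][\nu\nu_6]$ (20) & 2\\
$170b$ & $\Z/4$ & $1$ & $[\kb]^3[\kappa_4]$ (60) & 2\\
$170c$ & $\Z/2$ & $1$ & $\nu[\nu^2][\nu_6\kappa]$ (9); $\eta^2[\kb]^2[\eps_5]$ (41); $[\kb]^5[\eta_1^2\kb]$ (70) & 6\\ \hline
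\end{tabular}
\smallskip
\caption{The families of Theorem~\ref{main}. The classes $z_n\in\pi_{170-n}\TMF$ and the numbers in parentheses are used in the proof. Each number refers to a line of Table~\ref{tab:pairs} and applies back to the previous semicolon.}\label{tab:main}
\end{table}

\subsection{Reading the table}\label{ssec:reading}
We name classes in $\pi_\ast\TMF$ as Bruner--Rognes do \cite[Ch.9]{BR}, so a subscript $k$ raises degree by $24k$. The symbol $[y]$ is a class in $\pi_\ast\Sph$ with Hurewicz image $y$, provided by \cite{BMQ}. For instance, $[\eta_1\kappa]$ and $[D_4\kb]$ are called $[\eta\kappa\Delta]$ and $[2\kb\Delta^4]$ in \cite{CD}. The classes $x_{47}$, $x_{71}$, $x_{95}$ are constructed in \S\ref{sec:hurewicz}. They are called $[2\nu\kb\Delta]$, $[\nu\kb\Delta^2]$, $[4\nu\kb\Delta^3]$ in \cite{CD}, after their images in the ANSS.

Call the $[y]$ and the $x_n$ \emph{periodic factors}. A generator gives one family for each of its distinct periodic factors: one copy of that factor runs through its own family, and the rest of the product stays fixed. As in \cite{CD}, the families are not asserted to be distinct, and two coincidences are discounted. In row $48$ we count the two families of $[\kb]$ once, and in row $145$ we count the two families of $[\kappa_4]$ once.

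\subsection{Exotic spheres}
Our classes are $E(1)$-locally trivial, so they remain nonzero modulo the image of $J$. By Kervaire--Milnor \cite{KM}, we recover the geometric corollary of \cite{CD}.

\begin{coralph}
Each dimension $d>0$ with $d\equiv72,144,168 \pmod{192}$ contains an exotic sphere. If $d\equiv143,145,169\pmod{192}$, it contains one that bounds no parallelisable manifold.
\end{coralph}

\subsection{Related work}
\begin{remark}
The list of families is due to Carrick--Davies, who were partly confirming predictions of Hopkins--Mahowald. We also take from \cite{CD} the Toda brackets in degrees $47$ and $95$, and the use of an $\eta$-extension and of Adams filtration in degree $71$. Lifting classes by modified Adams filtration goes back to \cite{BHHM,BMQ}. No result of \cite{CD} is used in our proofs.
\end{remark}

\begin{remark}
Bhattacharya--Bobkova--Quigley \cite{BBQ} and Bobkova--Quigley \cite{BQ} found families in nine of these degrees using the $\tmf$-homology of finite complexes. Theirs is the detection method closest to ours. We replace the finite complexes by a colimit of type $2$ complexes, whose $\TMF$-homology is known by duality.
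\end{remark}

\begin{remark}
The duality theorem is due to Mahowald--Rezk \cite{MR}; see also Stojanoska \cite{Sto} and Bruner--Greenlees--Rognes \cite{BGR}. The resulting pairing on torsion classes (Proposition~\ref{pr:pairing}) is that of Bruner--Rognes \cite[Ch.10]{BR}, who also use duality to bound the Hurewicz image of $\tmf$ from above. Tachikawa--Yamashita \cite{TY} study such pairings geometrically. Our contribution is to use the pairing to detect products in the sphere.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}
Let $C$ be the fibre of $\Sph\to L_1\Sph$. By Adams' work, $\pi_n C$ is a subgroup of $\pi_n\Sph$ for $n>0$, and it contains all our classes. So it is enough to detect them in $\pi_\ast(C\otimes\TMF)$. Duality gives a trace $\pi_{170}(C\otimes\TMF)\to\Q/\Z$, which pairs torsion classes of $\pi_\ast\TMF$ in complementary degrees. To detect a product in degree $n$, we multiply it by one class $z_n$ of degree $170-n$ and regroup the factors into a dual pair. For example, $\kb^6\neq0$ in $\pi_{120}\Sph$ because
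\[\kb^6\cdot\eta_1^2=(\eta_1^2\kb)\cdot\kb^5,\]
and these two factors generate dual copies of $\Z/2$ in degrees $70$ and $100$.

This detects $118$ of the families. The other seven involve $x_{47}$, $x_{71}$ and $x_{95}$, whose traces are determined by those of products. Duality thus replaces the Atkin--Lehner involution, its equaliser, and the analysis of which differentials lift to the sphere. The ANSS for $\TMF$ appears only in part (3), which is a statement about it.

\subsection*{Outline}
In \S\ref{sec:families} we set up periodic families in $C$. In \S\ref{sec:duality} we construct the invariant that detects them. We evaluate it on products in \S\ref{ssec:products}, and construct the three remaining classes in \S\S\ref{ssec:moore}--\ref{ssec:lifts}. The proof of Theorem~\ref{main} is completed in \S\ref{sec:final}.

\subsection*{Notation and terminology}
Everything is $2$-local, and $L_1$ is $E(1)$-localisation. We write $i$ and $p$ for the inclusion of the bottom cell and the projection to the top cell of a Moore spectrum. The class $B\in\pi_8\tmf$ is detected by $c_4$, and $\TMF=\tmf[\Delta^{-8}]$. For an ideal $J$, the symbol $\Gamma_J$ denotes the $J$-power torsion (local cohomology) spectrum. We take as known the ring $\pi_\ast\tmf$ \cite[Ch.9]{BR}, its ANSS \cite{Bau,IKLRZ}, and the Adams spectral sequence for $\Sph$ through the $80$-stem \cite{IWX}. The facts we need are stated where they are used.

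\section{Periodic families in the \texorpdfstring{$E(1)$}{E(1)}-acyclic sphere}\label{sec:families}
The map $\pi_n\Sph\to\pi_nL_1\Sph$ is split surjective for $n\geq2$. For positive $n\equiv0,7\pmod 8$ it restricts to an isomorphism on the image of $J$; see \cite{Ada} and \cite[\S8]{Rav}. Hence for $n\geq2$ we may identify $\pi_nC$ with the kernel of this map, the $v_1$-torsion subgroup of $\pi_n\Sph$. Put $G=C\otimes\TMF$, and write
\[\pi_\ast C\xrightarrow{\ h\ }\pi_\ast G\xrightarrow{\ \rho\ }\pi_\ast\TMF\]
for the natural maps. The first is $\pi_\ast\Sph$-linear and the second is $\pi_\ast\TMF$-linear.

Let $A$ be the standard $v_1^4$-self map of $\Sph/8$ and let $M(8,v_1^8)$ be the cofibre of $A^2$. Put $M=\Sigma^{-18}M(8,v_1^8)$. As $M$ is $E(1)$-acyclic, the projection to its top cell lifts uniquely to a map $\partial\colon M\to C$.

\begin{theorem}[{Behrens--Mahowald--Quigley \cite[Th.1.8 and \S7]{BMQ}}]\label{thm:bmq}
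The complex $M$ has a $v_2^{32}$-self map $v\colon\Sigma^{192}M\to M$. Each of the classes
\begin{gather*}
\kappa,\ \kb,\ \eps_1,\ \eta_1\kappa,\ \eta_1\kb,\ \nu\nu_2,\ \nu_2\kappa,\ \eta_1^2\kb,\ \nu\nu_4,\ \eps_4,\ \kappa_4,\\
D_4\kb,\ \eta_4\kb,\ \eps_5,\ \eta_1\kappa_4,\ \nu\nu_6,\ \nu_6\kappa,\ \Delta^8\nu^2,\ \Delta^8\eps
\end{gather*}
lies in the image of $\rho h\partial\colon\pi_\ast M\to\pi_\ast\TMF$.
\end{theorem}

\begin{mydef}
A class $\tilde x\in\pi_\ast M$ defines the \emph{$v_2^{32}$-periodic family} $(\partial v^k\tilde x)_{k\geq0}$ generated by $x=\partial\tilde x$. For $y$ in the above list we fix a preimage $\tilde y$ and put $[y]=\partial\tilde y$.
\end{mydef}

Multiplying a family by a fixed $a\in\pi_\ast\Sph$ gives another one, defined by $a\tilde x$. We let $[\nu^2]$ and $[\eps]$ be the generators of $\pi_6C\cong\Z/2$ and $\pi_8C\cong\Z/2$, which map to $\nu^2$ and $\eps$. As in \cite{CD}, their families consist of these classes followed by the families generated by $[\Delta^8\nu^2]$ and $[\Delta^8\eps]$.

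\begin{lemma}\label{lm:periodicity}
There is an odd integer $u$ such that $h(\partial v^k\tilde x)=u^k\Delta^{8k}h(\partial\tilde x)$ for all $\tilde x\in\pi_\ast M$ and $k\geq0$.
\end{lemma}

\begin{proof}
As $M$ is $E(1)$-acyclic, $[M,G]=[M,\TMF]=\TMF_0(DM)$. Here $DM$ is the cofibre of the square of the $v_1^4$-self map $DA$ of $\Sph/8$, and $h\partial$ corresponds to its bottom cell. Since $\pi_7\tmf=0$, the map $DA$ sends the bottom cell of $\tmf/8$ to $i(B')$ for some $B'\in\pi_8\tmf$, necessarily detected by an odd multiple of $c_4$. Since $\pi_\ast\TMF$ vanishes in degrees $-1$, $-17$ and $-18$, the group $\TMF_0(DM)$ is a quotient of $\pi_0\TMF=\Z_{(2)}[c_4^3/\Delta]$ in which all multiples of $8$ and of $B'^2$ vanish. The form $c_4/\Delta$ lifts to $\pi_{-16}\TMF$, so $[M,G]$ is a cyclic $2$-group generated by $h\partial$.

Thus $h\partial v=u\Delta^8h\partial$ for some integer $u$. The cofibre of $v$ is $E(2)$-acyclic and $\TMF$ is $E(2)$-local, so $v$ acts invertibly on $\TMF^\ast M$. Hence $u$ can be taken to be odd. Now iterate.
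\end{proof}

\section{Tools from duality}\label{sec:duality}
\subsection{The trace and the pairing}
Write $I$ for the Brown--Comenetz dual. The duality theorem we use is the equivalence of $\tmf$-modules
\begin{equation}\label{eq:MR}
I\,\Gamma_{(2,B,\Delta^8)}\tmf\simeq\Sigma^{23}\tmf^\wedge_2;
\end{equation}
see \cite[Cor.9.3]{MR}, and \cite[(1.2)]{BGR} or \cite[Ch.10]{BR} for this form. The spectra $\TMF[1/2]$ and $\TMF[1/B]$ are $E(1)$-local and $\TMF/(2,B)$ is $E(1)$-acyclic, so $G\simeq\Gamma_{(2,B)}\TMF$.

Let $\Theta_\ast\subseteq\pi_\ast\TMF$ be the image of $\rho$. It is an ideal of $B$-power torsion classes, and so is finite in each degree. \emph{It contains every $B$-power torsion class of even degree.} Indeed, such a class lifts to $\Gamma_B\TMF$, and the lift is $2$-power torsion because the rational homotopy of $\Gamma_B\TMF$ lies in odd degrees.

\begin{prop}\label{pr:pairing}
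There is a homomorphism $\tr\colon\pi_{170}G\to\Q/\Z$ such that
\[\Theta_j\times\Theta_{170-j}\to\Q/\Z,\qquad(\rho(\xi),y)=\tr(\xi y),\]
is a well-defined perfect pairing for every $j$, symmetric up to sign.
\end{prop}

\begin{proof}
Put $Y=\Gamma_{(2,B)}\tmf$, so that $G=Y[\Delta^{-8}]$. By \eqref{eq:MR} there is a cofibre sequence $\Sigma^{22}\tmf^\wedge_2\to IG\to IY$. Invert $\Delta^8$, which already acts invertibly on $IG$. The third term then vanishes modulo $(2,B)$, because $(IY)/(2,B)$ is a shift of the bounded above spectrum $I(\tmf/(2,B))$. As the dual of a torsion module, $IG$ is $(2,B)$-complete. Therefore
\[IG\simeq\Sigma^{22}\TMF^\wedge_{(2,B)}\simeq\Sigma^{-170}\TMF^\wedge_{(2,B)}.\]
Let $\tr$ correspond to $1$, so that $y\in\pi_\ast\TMF$ corresponds to $\xi\mapsto\pm\tr(\xi y)$. Since $\pi_\ast\TMF$ is Noetherian, its $(2,B)$-power torsion injects into the completion. So for each nonzero $y\in\Theta_\ast$ there is a $\xi$ with $\tr(\xi y)\neq0$.

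The two projections $C\otimes C\to C$ agree after mapping to $\Sph$, and are therefore homotopic, as $C\otimes C$ is $E(1)$-acyclic. It follows that $\xi\rho(\zeta)=\rho(\xi)\zeta$ for all $\xi,\zeta\in\pi_\ast G$. Thus the pairing is well defined and symmetric up to sign. It is nondegenerate by the previous paragraph, and the groups are finite, so it is perfect.
\end{proof}

\begin{lemma}[Regrouping]\label{lm:regroup}
Let $y_1,\dots,y_r\in\pi_\ast\TMF$ have total degree $170$, with $y_1\in\Theta_\ast$. Divide them into two groups whose products $x$ and $x'$ both lie in $\Theta_\ast$. Then $(x,x')$ is independent of the division, up to sign.
\end{lemma}

\begin{proof}
Write $y_1=\rho(\xi)$. By symmetry we may assume that $y_1$ is in the first group. Replacing $y_1$ by $\xi$ then gives a lift of $x$, so $(x,x')=\pm\tr(\xi y_2\cdots y_r)$.
\end{proof}

\subsection{The invariant}
\begin{mydef}
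For $n$ and $z_n$ as in Table~\ref{tab:main} and $k\geq0$, define a homomorphism
\[e\colon\pi_{n+192k}C\to\Q/\Z,\qquad e(x)=\tr\bigl(h(x)\,z_n\Delta^{-8k}\bigr).\]
\end{mydef}

\begin{cor}\label{cor:detect}
\begin{enumerate}
\item For $\tilde x\in\pi_nM$, the order of $e(\partial v^k\tilde x)$ is independent of $k$.
\item Let $x\in\pi_\ast C$ have image $m\Delta^{8k}y$ in $\pi_\ast\TMF$, with $m$ an odd integer. Let $a\in\pi_{n-|y|}\Sph$ satisfy $az_n\in\Theta_\ast$. Then $e(xa)=m\,(y,az_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{lm:periodicity}. For (2), note that $h(xa)=h(x)a$ and that $\Delta^{-8k}h(x)$ is a lift of $my$ along $\rho$.
\end{proof}

\section{On the Hurewicz image of \texorpdfstring{$C$}{C}}\label{sec:hurewicz}
\begin{theorem}\label{thm:values}
There are classes $x_{47},x_{71},x_{95}$ in the image of $\partial$ such that, for every member $g$ of every family in Table~\ref{tab:main}, the order of $e(g)$ is given by the Group-column.
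\end{theorem}

We first treat products of the classes $[y]$, and then construct the $x_n$. The following facts about $\pi_\ast\TMF$ are from \cite[Ch.9]{BR}; see also \cite{Bau,IKLRZ}.
\begin{enumerate}
\item[(T1)] In each line of Table~\ref{tab:pairs}, the $B$-power torsion in degrees $j$ and $170-j$ is cyclic of the stated order, with the stated generators. In degree $40$ it is $\Z/4\{\kb^2\}$. It is zero in degrees congruent to $-1,0,1,2$ modulo $24$.
\item[(T2)] The classes $\nu_k,\eps_k,\kappa_k,\kb$ are $B$-power torsion, and
\begin{gather*}
\eta\eta_1\eta_4=2\nu_5,\qquad\eta^2\eta_4=4\nu_4,\qquad\nu D_4=\pm2\nu_4,\\
\kappa\kb^2=2\nu\nu_2,\qquad\eta\eta_1\kappa=2\kb^2,\qquad\eta_1^2\kappa=0.
\end{gather*}
\item[(T3)] Put $\nu_3=\eta_1^3$. For $1\leq k\leq7$, the product $\nu_{k-1}\nu_{7-k}$ is an odd multiple of $k\nu\nu_6$.
\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.12}
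\begin{tabular}{|c|c|c|c|}
\hline
$j$ & Order & Degree $j$ & Degree $170-j$\\ \hline
6 & 2 & $\nu^2$ & $D_6\kb$\\
9 & 2 & $\eta\eps=\nu^3$ & $\nu_6\kappa=\nu_2\kappa_4$\\
20 & 8 & $\kb$ & $\nu\nu_6$\\
28 & 2 & $\nu\eta_1$ & $\eps_5\kappa$\\
33 & 2 & $\eta\eps_1=\eta_1\eps$ & $\nu_5\kappa=\nu_1\kappa_4$\\
35 & 2 & $\eta\kappa\kb=\nu\eps_1$ & $\eta_1\kappa_4$\\
41 & 2 & $\eta\kb^2=\nu_1\kappa$ & $\eta\eps_5=\eta_1\eps_4$\\
46 & 2 & $\eta\eta_1\kb$ & $\eta\nu_5$\\
53 & 2 & $\eta^2\nu_2=\nu\eta_1^2=\eta\eps_1\kb=\eta_1\eps\kb=\eta_1\kappa^2$ & $\eta_4\kb$\\
54 & 4 & $\nu\nu_2$ & $D_4\kb$\\
57 & 2 & $\nu^2\nu_2=\eta_1\eps_1$ & $\nu_4\kappa$\\
60 & 4 & $\kb^3$ & $\kappa_4$\\
66 & 2 & $\eta\nu_2\kappa$ & $\eps_4$\\
68 & 2 & $\nu\nu_2\kappa=D_2\kb$ & $\nu\nu_4=\nu_2^2$\\
70 & 2 & $\eta_1^2\kb$ & $\kb^5=\eta\nu_4$\\
80 & 2 & $\kb^4$ & $\eta_1^2\kb^2$\\ \hline
\end{tabular}
\smallskip
\caption{Generators of the $B$-power torsion in $\pi_\ast\TMF$ in complementary degrees.}\label{tab:pairs}
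\end{table}

Each class in Table~\ref{tab:pairs} is a multiple of a $B$-power torsion class of even degree, so it lies in $\Theta_\ast$. By Proposition~\ref{pr:pairing}, the two generators in a line pair to an element of the stated order.

\subsection{Products}\label{ssec:products}
\begin{prop}\label{pr:products}
The conclusion of Theorem~\ref{thm:values} holds for every family whose generator does not involve $x_{47}$, $x_{71}$ or $x_{95}$.
\end{prop}

\begin{proof}
Write the generator as $[y]a$, where $[y]$ is the factor that varies. Then $az_n\in\Theta_\ast$. This is clear if $a$ has a periodic factor. Otherwise $az_n$ is one of
\[\nu\nu_6,\quad\eta^2\nu_5,\quad\nu\eta_1\eta_4,\quad\eta\nu_4,\quad\nu\eta_4,\quad\nu\nu_2,\quad\eta^2\nu_2,\quad\nu\eta_1^2,\]
each a multiple of a $B$-power torsion class of even degree. By Lemma~\ref{lm:periodicity}, the $k$th member of the family of $[y]$ maps to an odd multiple of $\Delta^{8k}y$. So by Corollary~\ref{cor:detect}(2), the value of $e$ on every member of our family is an odd multiple of $(y,az_n)$.

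The monomial $yaz_n$ always contains a factor $\eps_k$, $\kappa_k$ or $\kb$, so Lemma~\ref{lm:regroup} applies to it. Except in row $74b$, its factors can be sorted into two monomials displayed in the two columns of line $j$ of Table~\ref{tab:pairs}, where $(j)$ is the label in Table~\ref{tab:main}. This sorting uses no relations. For example, in row $143$ we have $z_{143}=\nu_1$, and the four generators give
\[(\eta_1\eps,\nu_1\kappa_4),\qquad(\eta\eps_1,\nu_1\kappa_4),\qquad(\nu_1\kappa,\eta\eps_5),\qquad(\nu_1\kappa,\eta_1\eps_4).\]
In every case the order in line $j$ is the one in the Group-column. In row $74b$ we obtain $(\kappa\kb^2,D_4\kb)=2(\nu\nu_2,D_4\kb)$, which has order $2$.
\end{proof}

This computation depends on $a$ only through its image in $\pi_\ast\TMF$.

\subsection{Moore spectra and Adams filtration}\label{ssec:moore}
Write $F^s\pi_n\Sph$ for the classes of Adams filtration at least $s$. To construct the $x_n$ we quote the following from Isaksen--Wang--Xu \cite{IWX}. The first item is part of their table of stable stems, and the others are read from their classical Adams charts.
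\begin{enumerate}
\item[(S1)] $\pi_nC=0$ for $n=43,55,56$. The groups $\pi_{14}C$, $\pi_{47}C$, $\pi_{71}C$, $\pi_{80}C$ have exponents $2$, $4$, $8$, $2$.
\item[(S2)] There is a class $x_{71}\in\pi_{71}C$ of Adams filtration $13$ with $\eta x_{71}=\kb^2q$, where $q\in\pi_{32}\Sph$ has Hurewicz image $\eps_1$. This is the hidden $\eta$-extension on $\Delta^2h_2g$.
\item[(S3)] $F^s\pi_n\Sph$ is the image of $J$ for $(n,s)=(30,9)$, $(31,7)$, $(32,7)$, $(79,17)$, $(80,17)$. The image of $J$ in stem $72$ lies in $F^{15}$.
\item[(S4)] For $(n,s,t)=(30,9,6)$, $(31,11,6)$, $(71,16,15)$, $(79,17,14)$, each Adams differential that lands in stem $n$ and filtration at least $s$ starts in filtration at least $t$.
\end{enumerate}

We keep track of filtrations with the $2$-complete $\F_2$-synthetic sphere $\mathbb S$ of \cite{Pst}, graded by stem and filtration; see \cite[\S9]{BHS} for the dictionary. The image of $\pi_{n,s}\mathbb S$ in $\pi_n\Sph$ is $F^s\pi_n\Sph$, the class $\tau$ lowers filtration by one, and $2=\tau h_0$. The top cell of $\mathbb S/h_0^r$ has bidegree $(1,r-1)$, and $A$ lifts to a self map of $\mathbb S/h_0^3$ of bidegree $(8,4)$; compare \cite[\S2]{BMQ}.

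If $y\in\pi_{n,s}\mathbb S$ satisfies $\tau^dy\neq0=\tau^{d+1}y$, then $\tau^dy$ is the boundary of an $E_2$-class of filtration $s-d-2$, and that class supports a differential landing in filtration at least $s$. So for the triples in (S4),
\begin{equation}\label{eq:torsion}
\text{every $\tau$-power torsion class in $\pi_{n,s}\mathbb S$ maps to zero in $\pi_{n,t+1}\mathbb S$.}
\end{equation}

\begin{lemma}\label{lm:vanish}
Let $\xi$ lie in $\pi_{31,9}(\mathbb S/h_0)$, $\pi_{32,11}(\mathbb S/h_0)$ or $\pi_{80,19}(\mathbb S/h_0^3)$. If its underlying homotopy class is $E(1)$-locally trivial, then that class is zero.
\end{lemma}

\begin{proof}
In each case $\xi\in\pi_{n+1,s+r-1}(\mathbb S/h_0^r)$ for a triple $(n,s,t)$ in (S4). The class underlying $p(\xi)\in\pi_{n,s}\mathbb S$ is $E(1)$-locally trivial and lies in the image of $J$ by (S3), so it is zero. By \eqref{eq:torsion}, the class underlying $\xi$ is therefore $i(y)$ for some $y\in F^{t+r}\pi_{n+1}\Sph$. By (S3) again, $y$ lies in the image of $J$, which maps isomorphically to $\pi_{n+1}L_1\Sph$. As $i(y)$ vanishes in $L_1\Sph/2^r$, the class $y$ is divisible by $2^r$. Thus $i(y)=0$.
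\end{proof}

\subsection{Three more lifts to the top cell}\label{ssec:lifts}
A class in $\pi_\ast C$ of positive degree lifts to $M$ as soon as it has a lift along $p\colon\Sph/8\to\Sigma\Sph$ that is killed by $A^2$.

\begin{prop}\label{pr:47}
There is a class $x_{47}\in\pi_{47}C$ which lifts to $M$, with $e(x_{47})$ of order $4$.
\end{prop}

\begin{proof}
We have $\nu[\kb]^2\in\pi_{43}C=0$, and $\eps\in\langle\eta,2\nu,\nu\rangle$ by Toda's definition of $\eps$ \cite[Ch.VI]{Tod}. Shuffling gives $\eps[\kb]^2=\eta x_{47}$ for some $x_{47}\in\langle2\nu,\nu,[\kb]^2\rangle\subseteq\pi_{47}C$. By (T2) we have $\eta z_{48}=2z_{47}$. So $2e(x_{47})=e(\eps[\kb]^2)$, which has order $2$ by Proposition~\ref{pr:products}. By (S1), $x_{47}$ lifts to $\pi_{48}(C/8)$, and $A$ maps this group to $\pi_{56}(C/8)=0$.
\end{proof}

\begin{prop}\label{pr:71}
The class $x_{71}$ of \textup{(S2)} lifts to $M$, and $e(x_{71})$ has order $8$.
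\end{prop}

\begin{proof}
By (T2) we have $\eta z_{72}=4z_{71}$. So $4e(x_{71})=e(\kb^2q)$, which has order $2$ by Proposition~\ref{pr:products}.

Lift $x_{71}$ to $y\in\pi_{71,13}\mathbb S$. Since $8x_{71}=0$, the class $h_0^3y\in\pi_{71,16}\mathbb S$ is $\tau$-power torsion, and so it is zero by \eqref{eq:torsion}. Hence $y=p(\hat y)$ with $\hat y\in\pi_{72,15}(\mathbb S/h_0^3)$. The image of $\hat y$ in $L_1\Sph/8$ comes from the bottom cell, because $x_{71}\in\pi_{71}C$. By (S3) we can make this image zero by subtracting from $\hat y$ a class in the image of $J$ on the bottom cell. The class underlying $A\hat y\in\pi_{80,19}(\mathbb S/h_0^3)$ then vanishes by Lemma~\ref{lm:vanish}.
\end{proof}

\begin{prop}\label{pr:95}
There is a class $x_{95}\in\pi_{95}C$ which lifts to $M$, with $e(x_{95})$ of order $2$.
\end{prop}

\begin{proof}
By (S1), $[\kappa]$ lifts to a class $\hat\kappa\in\pi_{15}(\Sph/2)$ that comes from $C/2$, and $[\kb]^4$ extends to a map $b\colon\Sigma^{80}\Sph/2\to C$. Put $x_{95}=b\hat\kappa\in\langle[\kb]^4,2,[\kappa]\rangle$.

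We first lift $x_{95}$ to $M$. As $h_0^2$ acts as zero on $\mathbb S/h_0$, the map $p\otimes1$ has a section, which gives a splitting
\[\mathbb S/h_0^3\otimes\mathbb S/h_0\simeq\mathbb S/h_0\oplus\Sigma^{1,2}\mathbb S/h_0.\]
The class $\hat\kappa$ is zero in homology, so it lifts to $\pi_{15,1}(\mathbb S/h_0)$. Place it in the second summand and apply $A^2\otimes1$. The two components of the result lie in $\pi_{32,11}(\mathbb S/h_0)$ and $\pi_{31,9}(\mathbb S/h_0)$. They are $E(1)$-locally trivial because $\hat\kappa$ is, so their underlying classes vanish by Lemma~\ref{lm:vanish}. Thus $\hat\kappa$ lifts to $\pi_{15}(M\otimes\Sph/2)$. Applying $M\otimes b$ gives a lift of $x_{95}$ to $M\otimes C\simeq M$.

Next we compute $e(x_{95})$. As $2\eta_1=0$, there is a $\TMF$-linear map $\phi\colon\Sigma^{25}\TMF/2\to\TMF$ with $\phi i=\eta_1$. The class $\phi(\hat\kappa)$ is $B$-power torsion, and $2\hat\kappa=i(\eta\kappa)$ gives $2\phi(\hat\kappa)=\eta\eta_1\kappa=2\kb^2$. Hence $\phi(\hat\kappa)=\pm\kb^2$ by (T1). The self map $\eta_1-i\phi$ of $\TMF/2$ vanishes on the bottom cell, so it factors through $p$. It follows that $\eta_1\hat\kappa-i(\kb^2)$ is a multiple of $\kappa$. Since $\eta_1^2\kappa=0$, we obtain $\eta_1^3\hat\kappa=i(\eta_1^2\kb^2)$. Applying $b$ and taking the trace gives
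\[e(x_{95})=\tr\bigl(h([\kb]^4)\,\eta_1^2\kb^2\bigr)=(\kb^4,\eta_1^2\kb^2),\]
which has order $2$ by line $80$ of Table~\ref{tab:pairs}.
\end{proof}

In particular, the family in degree $95$ is generated by a single class. In \cite{CD} it is given by a sequence of Toda brackets.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
After Proposition~\ref{pr:products}, seven families remain. By Corollary~\ref{cor:detect}(1) it suffices to evaluate $e$ on their generators. Three of these are covered by Propositions~\ref{pr:47}--\ref{pr:95}. For the other four, (T2) gives
\[e(\eta x_{47})=2e(x_{47}),\qquad e(\eta x_{71})=e(\eta^2x_{71})=4e(x_{71}),\qquad e(\nu x_{71})=\pm2e(x_{71}).\qedhere\]
\end{proof}

\section{The families in the stable stems}\label{sec:final}
\subsection{Images in the Adams--Novikov spectral sequence}
Nonvanishing is now proved, and it remains to identify the images of the generators in the ANSS. As in \cite{CD}, we record these in the $\mathrm{BP}$-synthetic analogue $\T$ of $\TMF$. The classes $D_k$, $\eta_k$, $\nu_k$, $\eps_k$, $\kappa_k$, $\kb$ lift to $\pi_{\ast,\ast}\T$ in filtrations $0,1,1,2,2,4$, except that $\nu_3=\eta_1^3$ has filtration $3$. The image of a product of $\eta$, $\nu$ and classes $[y]$ is the corresponding monomial in these lifts, up to a power of $\tau$. Two images \emph{agree up to higher filtration} if they have a common nonzero $\tau$-power multiple.

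For a degree $n$ in Table~\ref{tab:main}, let $f\in\{3,4,5,6\}$ be congruent to $n+4$ modulo $24$. All our monomials in degree $n$ have filtration at least $f$, and we multiply them into $\pi_{n,f}\T$ by a power of $\tau$.

\begin{prop}\label{pr:anss}
The group $\pi_{n,f}\T$ is cyclic, and the image in it of each generator has the order given by the Group-column. The images of $x_{47}$, $x_{71}$, $x_{95}$ are odd multiples of $\nu_1\kb$, $\nu_2\kb$, $\nu_3\kb$.
\end{prop}

\begin{proof}
We define $e$ on $\pi_{n,f}\T$ and show by counting that it is injective.

Put $\mathbf G=\Gamma_{(2,B)}\T$, so that $\tau^{-1}\mathbf G=G$. As $\T[1/2]$ has no homotopy in positive filtration, the cofibre of $\mathbf G\to\T$ has the same homotopy as $\T[1/B]$ in filtrations $s\geq2$. With $B$ inverted, the ANSS for $\TMF$ is a sum of copies of the pattern for $\mathrm{KO}$. Hence for $s\geq2$ the group $\pi_{m,s}\T[1/B]$ vanishes unless $m-s\equiv0,1\pmod8$. It vanishes at $(n,f)$ and $(n+1,f-1)$, so $\pi_{n,f}\mathbf G\cong\pi_{n,f}\T$. Inverting $\tau$, multiplying by $z_n$ and taking the trace now defines
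\[e'\colon\pi_{n,f}\T\to\Q/\Z.\]

In filtration $f$, each of our monomials has a factor $\eps_k$, $\kappa_k$ or $\tau^2\kb$, or else is $\nu\nu_k\cdot\kb$. The classes $\eps_k$, $\kappa_k$, $\tau^2\kb$ and $\nu\nu_k$ have filtration $2$, where even stems have no $\tau$-torsion. So they are $B$-power torsion and lift to $\mathbf G$. Consequently $e'$ of the monomial is, up to sign, the pairing computed in Proposition~\ref{pr:products}. In the same way, for $n=24k-1$ we get $e'(\nu_{k-1}\kb)=\pm(\kb,\nu_{k-1}\nu_{7-k})$, which has order $8/\gcd(8,k)$ by (T3).

The map $M\to\Sph$ has Adams--Novikov filtration $2$, and odd-degree classes in $\pi_\ast M$ have positive filtration. So each $x_n$ lifts to filtration $3$ through the synthetic analogue of $M$. The tensor product of the latter with $\T$ is $(2,B)$-power torsion, so its map to $\T$ factors through $\mathbf G$. Thus $e'$ takes the value $e(x_n)$ on the image of $x_n$.

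Now we count. Classes of filtration at least $3$ in $\pi_\ast\TMF$ are $B$-power torsion, so $\pi_{n,f}\T$ is $\tau$-power torsion by (T1). Filtering it by the kernels of the powers of $\tau$, its order is at most that of the $E_2$-page in stem $n+1$ and filtrations at most $f-2$, modulo permanent cycles. By \cite{Bau,IKLRZ}, this quotient is as follows.
\[\begin{array}{c|c|c}
n&\text{spanned by}&\text{order at most}\\ \hline
24k-1&\Delta^k&8/\gcd(8,k)\\
24k&\eta\Delta^k&2\\
24k+1&\eta^2\Delta^k&2\\
24k+2=26,74,122,170&\nu\Delta^k,\ \eta^3\Delta^k&2,4,2,8
\end{array}\]
In each case we have already found a value of $e'$ of exactly this order. So $\pi_{n,f}\T$ is cyclic and $e'$ is injective. This gives the orders of the monomials. It also shows that $x_{24k-1}$ and $\nu_{k-1}\kb$ both give generators for $k=2,3,4$. Finally, $e'$ is evaluated on $\eta\nu_1\kb$, $\eta\nu_2\kb$ and $\eta^2\nu_2\kb$ by (T2), as in the proof of Theorem~\ref{thm:values}, and $\nu\nu_2\kb$ is the other monomial in row $74a$.
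\end{proof}

\subsection{Collecting the families}
\begin{proof}[Proof of Theorem~\ref{main}]
The families exist by Theorems~\ref{thm:bmq} and~\ref{thm:values}. Counting them as in \S\ref{ssec:reading} gives the last column of Table~\ref{tab:main}, whose sum is $125$.

Part (1) follows from Theorem~\ref{thm:values}, since $\pi_dC\to\pi_d\Sph$ is injective for $d>0$.

For (2), each member lies in $\pi_\ast C$, so its image in $\pi_\ast\TMF$ is $B$-power torsion. Its degree is congruent to $-1$, $0$, $1$ or $2$ modulo $24$, so this image is zero by (T1).

For (3), multiply the $x_n$ by odd integers so that their images are exactly $\nu_1\kb$, $\nu_2\kb$ and $\nu_3\kb$. These are the classes named in \S\ref{ssec:reading}. The two generators in row $74a$ then have the same image. Every other row with several generators has group $\Z/2$, and by Proposition~\ref{pr:anss} these all map to the unique element of order $2$ in $\pi_{n,f}\T$.
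\end{proof}

\begin{remark}[Orders in the sphere]\label{rmk:orders}
Since $8\partial=0$, every member has order dividing $8$. So the Group-column gives the exact order in $\pi_\ast\Sph$ when it reads $\Z/8$. It also does so whenever the fixed part of the generator is killed by the stated order. By the table in \cite{IWX}, the classes $\eta$, $[\nu^2]$, $[\eps]$, $[\kappa]$, $[\eps_1]$, $[\eta_1\kappa]$, $[\kb]^4$ have order $2$, and $[\kb]^2$, $[\nu\nu_2]$ have order $4$. Twice the lift in Proposition~\ref{pr:95} is a multiple of $\eta[\kb]^3\in\pi_{61}\Sph=0$, so that family has order $2$. These observations cover most of the families, including at least one in every row other than $47a$, $119a$, $122$ and $168$.
\end{remark}

\end{document}
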